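\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\calD}{\mathcal D}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\hs}{{\ast}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\supp}{\operatorname{supp}}
\newenvironment{pf}{\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Area and Uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the uniformization theorem. One orthogonal projection
produces Hilbert's dipole function $f$ on a simply connected Riemann surface.
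Testing the orthogonality relation against functions of $f$ shows that $f$
pushes its area form forward to Lebesgue measure, so $f$ is injective. One more
test function shows that $f$ omits at most a line segment. The compact,
parabolic and hyperbolic cases are treated together, and neither the Riemann
mapping theorem nor second countability is assumed.
\end{abstract}

\section{Introduction}

Let $M$ be a Riemann surface, that is, a connected Hausdorff complex manifold
of dimension one. Write $\Chat$ for the Riemann sphere and $D_r$ for the disk
$\{|z|<r\}$. Our subject is the following theorem of Koebe \cite{K1} and
Poincar\'e \cite{P}.

\begin{theorem}[Uniformization]\label{t1.1}
If $M$ is simply connected, then $M$ is biholomorphic to $\Chat$, to $\CC$, or
to $D_1$.
\end{theorem}

The short proofs in current use follow two main plans. The first is to exhaust
$M$ by compact, simply connected, smoothly bounded pieces, map each piece onto
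a disk, and pass to a limit using the compactness of normalized univalent
functions. Mazzeo and Taylor \cite{MT} map the pieces by solving the curvature
equation. Hubbard \cite{Hub} and Anghel and Stan \cite{AS} use Green functions.
The deliberately minimal account in \cite{AS}, which covers noncompact $M$,
goes through Perron's method, Rad\'o's countability theorem, Sard's lemma, a
topological construction of the exhaustion, and the Riemann mapping theorem.
The second plan, well presented by Marshall \cite{Mar}, is to apply Perron's
method on $M$ itself, with one argument when $M$ has a Green function and
another when it does not. There is also a reduction to the Riemann mapping
theorem by doubling and gluing; cf.~\cite{Mn}.

We start from an older idea, due to Hilbert \cite{Hil}. The Dirichlet principle
yields a meromorphic function $f=u+iv$ on $M$ with a single simple pole $p$,
such that
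\begin{equation}\label{1.1}
\int_M dh\wedge dv=0
\end{equation}
for all $h$ of finite Dirichlet integral that vanish near $p$. This much is
easy. The work lies in showing that $f$ is injective, and the classical
treatments \cite{W1}, \cite{Sp} do this by studying the level curves of $v$.
Our contribution is to replace that study by the substitution
$h=\varphi\circ f$ in (\ref{1.1}). It shows that the number of sheets of $f$ is
invariant, almost everywhere, under horizontal translation. Near infinity there
is one sheet, apart from a set of finite area, and so there is one sheet almost
everywhere.

The proof has three steps. In \S2 we construct $f$, in \S3 we show that it is
injective, and in \S4 we find its image. Beyond calculus and the local
properties of holomorphic maps, we use orthogonal projection in $L^2$ and
Weyl's lemma, whose proof is included. Simple connectivity enters only through
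the fact that closed $1$-forms are exact. We need no exhaustion, triangulation,
boundary regularity, subharmonic functions or normal families. In \S5, which is
not part of the proof, we deduce the existence theorems for Poincar\'e metrics
in \cite{MT}. The boundary asymptotics studied in that paper are a separate
matter and are not treated here.

It may help to keep in mind the three models, with $p=0$.
\begin{itemize}
\item On $\Chat$, the function $f=1/z$ omits nothing.
\item On $\CC$, the function $f=1/z$ omits one point.
\item On $D_1$, the function $f=z+1/z$ omits the segment $[-2,2]$. Here
(\ref{1.1}) reflects the vanishing of $v$ on the unit circle.
\end{itemize}

\section{The dipole function}

In \S\S2--4, $M$ is simply connected, so every smooth closed $1$-form on $M$
has a primitive, obtained by integration along paths. The star operator on real
$1$-forms is given in any holomorphic coordinate $z=x+iy$ by $\hs dx=dy$,
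$\hs dy=-dx$. Thus $\hs\hs=-1$, and the Cauchy--Riemann equations for $u+iv$
read $dv=\hs du$, or equivalently $du+\hs dv=0$. Let $L^2$ be the Hilbert space
of square integrable real $1$-forms, with inner product
$\int_M\alpha\wedge\hs\beta$, and set
\[
\calD=\{h\in C^\infty(M,\RR): dh\in L^2\}.
\]

\noindent{\bf Remark 2.1.} These definitions need no countability hypothesis.
Measurability and null sets are defined chart by chart, and the integral of a
nonnegative $2$-form is the supremum of its integrals over compact sets. An
integrable form is then null outside countably many charts, and the same holds
for any sequence of such forms. So the completeness of $L^2$ and the dominated
convergence theorem are available as usual.

\begin{lemma}[Weyl]\label{l2.1}
If $g$ is locally integrable on an open subset of $\CC$ and the distribution
$\dbar g=\partial g/\partial\bar z$ is smooth, then $g$ is smooth.
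\end{lemma}

\begin{pf}
Let $T$ denote convolution with $1/(\pi z)$, the fundamental solution of
$\dbar$. Take a compactly supported smooth cutoff $\chi$, equal to $1$ on a
given small disk. Then
\[
\chi g=T\,\dbar(\chi g)=T(\chi\,\dbar g)+T(g\,\dbar\chi).
\]
The first term on the right is smooth, and the second is holomorphic on the
disk.
\end{pf}

\begin{lemma}\label{l2.2}
Every smooth, compactly supported real $1$-form $\gamma$ on $M$ can be written
as $\gamma=da+\hs db$, where $a,b\in\calD$ and
\begin{equation}\label{2.1}
\int_M dh\wedge db=0,\quad\forall\ h\in\calD.
\end{equation}
\end{lemma}

\begin{pf}
Write $\gamma=\alpha+\beta$, with $\alpha$ in the $L^2$ closure of $d\calD$ and
$\beta\perp d\calD$. As a limit of exact forms, $\alpha$ satisfies $d\alpha=0$
in the sense of distributions. Since $\calD$ contains $C_0^\infty(M)$, we also
have $d\hs\beta=0$, so $d\hs\alpha=d\hs\gamma$ is smooth. If
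$\alpha=P\,dx+Q\,dy$ in a chart, it follows that
\[
2\,\dbar(P-iQ)=(P_x+Q_y)+i(P_y-Q_x)
\]
is smooth. By Lemma \ref{l2.1}, $\alpha$ is smooth, and hence so is $\beta$.
The closed forms $\alpha$ and $-\hs\beta$ have primitives $a,b\in\calD$. Then
$\beta=\hs db$, and (\ref{2.1}) is the statement $\beta\perp d\calD$.
\end{pf}

\begin{proposition}\label{p2.3}
Given $p\in M$, there is a meromorphic function $f=u+iv$ on $M$ whose only pole
is a simple pole at $p$, such that $du$ and $dv$ are square integrable outside
each neighborhood of $p$, and
\begin{equation}\label{2.2}
\int_M dh\wedge dv=0\quad\text{for all $h\in\calD$ vanishing near $p$.}
\end{equation}
\end{proposition}

\begin{pf}
Take a coordinate $z$ centered at $p$ and a smooth cutoff $\rho$, compactly
supported in its chart and equal to $1$ near $p$. Write $\rho/z=u_0+iv_0$,
extended by zero. The form $\gamma=du_0+\hs dv_0$ vanishes in a punctured
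neighborhood of $p$, so it extends to a smooth, compactly supported form on
$M$. With $a,b$ as in Lemma \ref{l2.2}, set
\[
u=u_0-a,\qquad v=v_0-b.
\]
Then $du+\hs dv=0$, so $f=u+iv$ is holomorphic on $M\setminus\{p\}$. Since
$f-1/z$ is bounded near $p$, there is a simple pole at $p$. The square
integrability holds because $a,b\in\calD$. Finally, if $h\in\calD$ vanishes
near $p$, then $h\,dv_0$ is smooth and compactly supported in the chart, so
$\int_M dh\wedge dv_0=0$ by Stokes' theorem. Subtracting (\ref{2.1}) gives
(\ref{2.2}).
\end{pf}

\noindent{\bf Remark 2.2.} Everything in this section is classical. The
function $f$ is the one used by Hilbert \cite{Hil} and Koebe \cite{K2} to map
planar surfaces onto slit domains. The construction by orthogonal projection is
Weyl's \cite{W2}; cf.~\cite{Sp}, \cite{Par}. A function with one simple pole is
also the basis of the proof in \cite{Don}.

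\section{Injectivity}

Let $f$ be as in Proposition \ref{p2.3}. We write $w=\xi+i\eta$ for the
coordinate on the target and $dA=d\xi\wedge d\eta$. On $M\setminus\{p\}$ set
\[
\sigma=f^*dA=du\wedge dv=du\wedge\hs du\ge0.
\]
Since the pole is simple, for some $R>0$ there is an open neighborhood $U$ of
$p$ that $f$ maps biholomorphically onto $\{|w|>R\}\cup\{\infty\}$. By
Proposition \ref{p2.3},
\begin{equation}\label{3.1}
\int_{M\setminus U}\sigma<\infty.
\end{equation}
Hence for each real $\psi\in C_0^\infty(\CC)$ the integral
\begin{equation}\label{3.2}
I(\psi)=\int_M(\psi\circ f)\,\sigma
=\int_{|w|>R}\psi\,dA+\int_{M\setminus U}(\psi\circ f)\,\sigma
\end{equation}
converges absolutely. The next lemma is the main point of the paper.

\begin{lemma}\label{l3.1}
For all real $\psi\in C_0^\infty(\CC)$, we have $I(\psi)=\int_\CC\psi\,dA$.
\end{lemma}

\begin{pf}
Let $\varphi\in C_0^\infty(\CC)$ be real. The function $h=\varphi\circ f$ is
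smooth on $M$ and vanishes near $p$. The chain rule and $dv=\hs du$ give
\[
dh\wedge\hs dh=(|\nabla\varphi|^2\circ f)\,\sigma,\qquad
dh\wedge dv=(\varphi_\xi\circ f)\,\sigma.
\]
By the first formula and (\ref{3.2}), $h\in\calD$. By the second and
(\ref{2.2}),
\begin{equation}\label{3.3}
I(\varphi_\xi)=0.
\end{equation}
Now put $\psi_t(w)=\psi(w-t)$ for $t\ge 0$. The function
$\varphi=\int_0^t\psi_s\,ds$ lies in $C_0^\infty(\CC)$ and satisfies
$\varphi_\xi=\psi-\psi_t$, so $I(\psi)=I(\psi_t)$. For large $t$, $\psi_t$ is
supported in $\{|w|>R\}$, and (\ref{3.2}) gives
\[
I(\psi)=I(\psi_t)=\int_\CC\psi\,dA+\int_{M\setminus U}(\psi_t\circ f)\,\sigma.
\]
As $t\to\infty$, the functions $\psi_t\circ f$ are uniformly bounded and tend
to $0$ pointwise. By (\ref{3.1}) and dominated convergence, the last integral
tends to $0$.
\end{pf}

\begin{proposition}\label{p3.2}
The map $f:M\to\Chat$ is injective.
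\end{proposition}

\begin{pf}
Suppose $f(q_1)=f(q_2)=c$ with $q_1\ne q_2$. Then $c\neq\infty$. Choose
disjoint open neighborhoods $V_j\subset M\setminus\{p\}$ of $q_j$, with
$df\neq0$ on $V_j\setminus\{q_j\}$. As $f$ is an open map, $f(V_1)\cap f(V_2)$
contains a point $c'\ne c$. A small disk about $c'$ is then the biholomorphic
image of an open subset of $V_1$, and also of an open subset of $V_2$. Take
$\psi\ge0$ supported in this disk, with $\int\psi\,dA=1$. Since $\sigma\geq0$,
we get $I(\psi)\ge2$, contrary to Lemma \ref{l3.1}.
\end{pf}

\noindent{\bf Remark 3.1.} Varying a map by functions of the map itself is a
familiar device in geometric analysis; cf.~\cite{Riv}. The passage from
(\ref{3.3}) to translation invariance is an elementary relative of the
constancy theorem for currents \cite{Fed}. In work on conformal welding, Hu and
Liu \cite[Lemma 4.2]{HL} use the same test functions to show that a measure
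pushed forward by an energy minimizing map of the plane is divergence free.
They obtain injectivity by a separate topological argument. We know of no
earlier proof of the univalence of Hilbert's function along the lines of Lemma
\ref{l3.1}.

\section{The image}

By Proposition \ref{p3.2}, $M$ is biholomorphic to the simply connected domain
$\Omega=f(M)\subset\Chat$. The Riemann mapping theorem would now finish the
proof, but we can identify $\Omega$ directly. The set
$E=\Chat\setminus\Omega$ is a compact subset of $\{|w|\le R\}$, and
(\ref{2.2}) becomes
\begin{equation}\label{4.1}
\int_\Omega h_\xi\,dA=0
\end{equation}
for all smooth real $h$ on $\Omega$ that vanish near $\infty$ and have finite
Dirichlet integral.

\begin{lemma}\label{l4.1}
Let $S$ be the open strip between two distinct parallel lines, each of which
meets $E$. Then the two ends of $S$ lie in different components of
$S\cap\Omega$.
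\end{lemma}

\begin{pf}
We use only the simple connectivity of $\Omega$, so we may rotate and assume
$S=\{\im w_1<\eta<\im w_2\}$, with $w_1,w_2\in E$. The function
$(w-w_1)/(w-w_2)$ is holomorphic and zero-free on $\Omega$ and equals $1$ at
$\infty$. Hence it has a continuous argument $\theta$ on $\Omega$, with
$\theta(\infty)=0$. On $S$, principal values give another continuous argument,
\[
\theta_0=\Arg(w-w_1)-\Arg(w-w_2).
\]
The difference $\theta_0-\theta$ takes values in $2\pi\ZZ$, so it is constant
on each component of $S\cap\Omega$. It tends to $0$ as $\xi\to+\infty$ and to
$2\pi$ as $\xi\to-\infty$.
\end{pf}

\begin{proposition}\label{p4.2}
The set $E$ is empty, a point, or a closed horizontal segment.
\end{proposition}

\begin{pf}
Suppose $w_1,w_2\in E$ and $\im w_1<\im w_2$. Let $S$ be the horizontal strip
between these points. The half-strips $S_\pm=S\cap\{\pm\xi>R\}$ lie in
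$\Omega$. By Lemma \ref{l4.1}, the component $W$ of $S\cap\Omega$ containing
$S_-$ is disjoint from $S_+$. Choose $\chi\in C_0^\infty(\RR)$ equal to $1$ on
$[-R,R]$, and $\kappa\in C_0^\infty\bigl((\im w_1,\im w_2)\bigr)$ with integral
$1$. Set
\[
h=\chi(\xi)\kappa(\eta)\ \text{ on }\ W,\qquad
h=0\ \text{ on }\ \Omega\setminus W.
\]
This function is smooth on $\Omega$, since it vanishes on the open sets
$(S\cap\Omega)\setminus W$ and $\Omega\setminus(\supp\chi\times\supp\kappa)$,
which together with $W$ cover $\Omega$. It vanishes near $\infty$ and has
bounded gradient, so (\ref{4.1}) applies. But $h_\xi=0$ outside $S_-$, and
therefore
\[
\int_\Omega h_\xi\,dA=\int_{-\infty}^{-R}\chi'(\xi)\,d\xi\,
\int_\RR\kappa(\eta)\,d\eta=1.
\]
This contradiction shows that $E$ lies on a horizontal line. If $E$ had a gap
on that line, the vertical strip through the gap would lie in $\Omega$,
contrary to Lemma \ref{l4.1}.
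\end{pf}

If $E$ is empty, then $\Omega=\Chat$. If $E$ is a point, a M\"obius
transformation takes $\Omega$ onto $\CC$. If $E$ is a segment $[w_1,w_2]$, then
$\zeta=(w-w_1)/(w-w_2)$ takes $\Omega$ onto $\CC\setminus(-\infty,0]$, and
$(\sqrt\zeta-1)/(\sqrt\zeta+1)$ takes this domain biholomorphically onto $D_1$.
Theorem \ref{t1.1} is proved. \hfill$\Box$

\section{Poincar\'e metrics}

Now let $M$ be any Riemann surface. A {\it Poincar\'e metric} on $M$ is a
complete conformal metric of curvature $-1$. If $g_0$ is a conformal metric of
curvature $K_0$, then $e^{2\lambda}g_0$ is a Poincar\'e metric exactly when it
is complete and $\Delta\lambda-e^{2\lambda}=K_0$. We recall the standard
arguments by which Theorem \ref{t1.1} solves this equation in the cases
considered in \cite{MT}.

We use Ahlfors' form of the Schwarz lemma \cite{Ahl}: if $g$ is a conformal
metric on $M$ of curvature $\le-1$ and $\Phi:D_r\to M$ is holomorphic, then
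\begin{equation}\label{5.1}
\Phi^*g\le\frac{4r^2\,|dz|^2}{(r^2-|z|^2)^2}.
\end{equation}

\begin{corollary}\label{c5.1}
Unless $M$ is biholomorphic to $\Chat$, $\CC$, $\CC\setminus\{0\}$ or a torus
$\CC/\Lambda$, it is holomorphically covered by $D_1$ and has a Poincar\'e
metric. In particular, this conclusion holds if
\begin{itemize}
\item[1)] $M$ is compact, with negative Euler characteristic;
\item[2)] $M$ is a domain in $\CC$ omitting at least two points;
\item[3)] $M$ is a domain in a Riemann surface $N$ and is not dense in $N$
(for example, the interior of a compact surface with nonempty smooth boundary);
\item[4)] $M$ has a conformal metric of curvature $\le-1$.
\end{itemize}
\end{corollary}

\begin{pf}
Apply Theorem \ref{t1.1} to the universal cover of $M$. The deck group acts on
it freely and discretely by automorphisms. On $\Chat$ such a group is trivial,
and on $\CC$ it is a discrete group of translations. This gives the listed
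exceptions. On $D_1$ the group preserves the metric $4|dz|^2/(1-|z|^2)^2$,
which descends to a Poincar\'e metric on $M$.

No exceptional surface satisfies 1). Nor does one satisfy 2), since by the
Casorati--Weierstrass theorem an injective holomorphic function on $\CC$ or
$\CC\setminus\{0\}$ is a M\"obius transformation. Finally, each exceptional
surface admits a nonconstant holomorphic map $\Phi:\CC\to M$. In case 3),
$\Phi$ would lift to a map into the universal cover of $N$, a subset of
$\Chat$, and the lift would omit an open set, contradicting Liouville's
theorem. In case 4), we would contradict (\ref{5.1}) by letting $r\to\infty$.
\end{pf}

\begin{corollary}\label{c5.2}
Let $M$ be noncompact, let $\Omega_\nu\nearrow M$ be relatively compact
domains, and let $g_\nu$ be the Poincar\'e metric on $\Omega_\nu$. If $D_1$
covers $M$, then $g_\nu$ decreases to the Poincar\'e metric $g$ of $M$. If
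$\CC$ covers $M$, then $g_\nu$ decreases to $0$.
\end{corollary}

\begin{pf}
Applying (\ref{5.1}) to the covering $D_1\to\Omega_\nu$ gives
$g_\nu\ge g_{\nu+1}$, and also $g_\nu\ge g$ in the first case. Given $q\in M$,
take a holomorphic covering $\Phi:D_s\to M$ with $\Phi(0)=q$, where $s=1$ or
$s=\infty$. For $r<s$ we have $\Phi(D_r)\subset\Omega_\nu$ when $\nu$ is large,
so $\Phi^*g_\nu\le4r^{-2}|dz|^2$ at $0$, by (\ref{5.1}). Let $\nu\to\infty$ and
then $r\to s$.
\end{pf}

\end{document}
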